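\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Existence, Uniqueness and Sharp Bounds for the Fastest Frozen Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fastest frozen temperature $\vartheta$ is the temperature at which the slope of the
specific heat $c$ is largest. Zhou \emph{et al.} proposed, on the basis of examples, that it
exists universally and signals freeze-out. We determine how far this is true. For canonical
systems with bounded specific heat, $\vartheta$ exists if $c/T\to0$ as $T\to0$ and does not
exist if $c/T\to\infty$, so the third law and equipartition are not sufficient. For a harmonic
solid with a single-peaked phonon spectrum, $\vartheta$ exists exactly when the spectrum is not
a nonincreasing density, and it is then unique. The specific heat at $\vartheta$ is at most a
fraction $\gamma_*\approx0.358$ of the Dulong--Petit value. This constant is optimal, and we
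find the only spectrum that attains it. For an arbitrary phonon spectrum the fraction is at most
$\gamma_1\approx0.438$. Without harmonicity it can be arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

The specific heat of a simple quantum system climbs from zero, as the third law requires, to the
plateau fixed by equipartition. A characteristic temperature $T_C$ tells where the plateau
begins. Zhou, Yang, Tang, Wang and Liu \cite{Zhou} suggested that the cold side of the curve be
labelled by its steepest point $\vartheta$, which they named the fastest frozen temperature (FFT).

The Debye solid is the guiding example. Ref.~\cite{Zhou} finds numerically
$\vartheta=0.164\,T_C$ and $c(\vartheta)=0.257\,k_B$, so that about a quarter of the classical
specific heat survives at $\vartheta$. From this case, an oscillator, rotors and a gapped model,
it draws two conclusions: every system governed by the third law has an FFT, and the FFT marks the
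onset of freezing. The support is numerical, and to our knowledge neither conclusion has since
been proved or refuted. The closest rigorous results that we know concern $c$ itself rather than
its steepest point. They bound it by moments of the phonon spectrum \cite{WG} or by the dimension
of the Hilbert space \cite{RW,Correa}.

Our findings are threefold. First, existence is governed by the limit of $c/T$ at zero
temperature (Theorem 3). This proves that an FFT exists for every discrete spectrum obeying
equipartition, while an elementary example obeys both limiting laws and has none. Second, a
single-peaked phonon spectrum has at most one FFT, and we say exactly when it has one
(Theorem 1). Third, the FFT does mark freeze-out in every harmonic solid that has one, because
$c(\vartheta)/c(\infty)$ obeys a universal bound below $1/2$. We obtain the optimal bound for
single-peaked spectra (Theorem 2) and a slightly larger one for all spectra (Theorem 4). For
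general discrete spectra the ratio is unbounded.

Section II treats solids with a single-peaked spectrum. Section III gives the existence theorem
and the two counterexamples. Section IV deals with an arbitrary mixture of vibrational modes, and
Section V concludes.

We set $k_B=\hbar=1$ and write $c=du/dT$, where $u$ is the mean energy per mode or per particle.
As in the figures of Ref.~\cite{Zhou}, an FFT is a global maximum of the slope, that is, a
temperature $0<\vartheta<\infty$ with
\begin{equation}
c'(T)\le c'(\vartheta)\qquad\text{for all }T>0. \label{FFT}
\end{equation}
All constants below are defined exactly, and their decimals are rounded values of explicit formulas.

\section{Fastest frozen temperature for solids with a single-peaked spectrum}

A harmonic solid is specified by its phonon spectrum, a probability measure $\mu$ on
$(0,\infty)$. Its specific heat per mode is
\begin{equation}
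c(T)=\int E(\omega/T)\,d\mu(\omega),\qquad E(x)=\frac{x^2}{2(\cosh x-1)}. \label{c}
\end{equation}
The Einstein function $E$ decreases from $1$ to $0$. Hence $c$ increases from $0$ to the
Dulong--Petit value $1$.

\subsection{A single mode}

Define
\[
h=-xE',\qquad w=xh,\qquad q=\frac{xw'}{w}=\frac{w'}{h},\qquad
\bar E(x)=\frac1x\int_0^xE(y)\,dy .
\]
The function $w$ is positive, with $w\sim x^3/6$ at zero and $w\sim x^4e^{-x}$ at infinity. The
functions $h$ and $w'$ are bounded, so we may differentiate (\ref{c}):
\begin{equation}
Tc'(T)=\int h(\omega/T)\,d\mu,\qquad T^2c''(T)=-\int w'(\omega/T)\,d\mu. \label{der}
\end{equation}
With $v=(x/2)\coth(x/2)$ one has
\begin{equation}
h=2E(v-1),\qquad q=4-2v+\frac{1-E}{v-1},\qquad
x\bar E=\frac{\pi^2}{3}-\sum_{k\ge1}e^{-kx}\Big(x^2+\frac{2x}{k}+\frac{2}{k^2}\Big). \label{closed}
\end{equation}
Table I lists a few values. The proofs use only their first two decimals.

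\begin{table}[h]
\caption{Values of the functions (\ref{closed}) and of the function $G$ in (\ref{G}).}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$x$ & $E$ & $h$ & $q$ & $\bar E$ & $G$\\\hline
3.0 & 0.4963 & 0.6523 & $1.4521$ & 0.8037 & \\
4.0 & 0.3041 & 0.6536 & $0.4983$ & 0.7017 & \\
4.4 & 0.2436 & 0.6114 & $0.0934$ & 0.6627 & \\
4.5 & 0.2300 & 0.5984 & $-0.0091$ & 0.6532 & 0.23385\\
5.9 & 0.0959 & 0.3771 & $-1.4726$ & 0.5350 & 0.35740\\
6.0 & 0.0897 & 0.3614 & $-1.5780$ & 0.5276 & 0.35774\\
6.1 & 0.0838 & 0.3460 & $-1.6835$ & 0.5204 & 0.35770\\\hline
\end{tabular}
\end{table}

\medskip\noindent\textbf{Lemma.} \emph{Count zeros on $(0,\infty)$ with multiplicity.}

\emph{(a) $q'<0$ everywhere, and $q$ falls from $3$ to $-\infty$.}

\emph{(b) For $0<\gamma<1$ and real $\lambda$, the function $E-\gamma-\lambda w'$ has at most three zeros.}

\emph{(c) For real $b$ and $\lambda>0$, the function $1-E-bh+\lambda w'$ has at most two zeros.}

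\medskip\noindent\emph{Proof.} We use Descartes' rule: an entire function with real Taylor
coefficients, not identically zero, has no more positive zeros than its coefficients have sign
changes \cite{PS}. Put $\Delta=2(\cosh x-1)^2=\cosh2x-4\cosh x+3$. Then
\begin{align*}
\Delta E&=x^2(\cosh x-1),\\
\Delta h&=x^2(x\sinh x-2\cosh x+2),\\
\Delta w'&=x^2\left[6x\sinh x-(x^2+6)\cosh x-2x^2+6\right].
\end{align*}
Write $\Delta f=\sum_n[f]_n\,x^n/(n-2)!$, where $n$ runs over $4,6,8,\dots$. We read off
\begin{equation}
[1]_n=s_n\equiv\frac{2^n-4}{n(n-1)},\quad [E]_n=1,\quad [h]_n=n-4,\quad
[w']_n=(n-3)(8-n), \label{coef}
\end{equation}
with the single exception $[w']_4=0$.

(a) For real $t$ we have $[w'-th]_4=0$ and, for $n\ge6$,
\[
[w'-th]_n=(n-4)\Big(7-n+\frac4{n-4}-t\Big).
\]
The last factor decreases with $n$, so there is at most one sign change. Thus $q-t$ never has a
double zero, and $q'$ never vanishes. The limits follow from the behavior of $w$ at zero and from
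(\ref{closed}), and they fix the sign of $q'$. (This is the ratio rule of Biernacki and
Krzy\.z \cite{BK}.)

For (b) and (c) we show that the third differences $s_{n+6}-3s_{n+4}+3s_{n+2}-s_n$ are positive.
The sequence is increasing and begins $1,2,\frac92,\frac{34}3,31,90$. Its first three third
differences are $\frac{17}6,\frac{17}2,\frac{53}2$. The later ones are positive because, for $k\ge14$,
\[
\frac{s_{k+2}}{s_k}>\frac{4k(k-1)}{(k+2)(k+1)}>3 .
\]
Taking differences lowers the number of sign changes by at most one. Therefore a nonzero multiple
of $s_n$ plus any quadratic polynomial in $n$ changes sign at most three times.

(b) The coefficients with $n\ge6$ are of this form, so the full sequence has at most four sign
changes. It starts with $1-\gamma>0$ and is eventually negative. The number of changes is
therefore odd, and at most three.

(c) The coefficient with $n=4$ vanishes. The others are $s_n-1-b(n-4)+\lambda(n-3)(8-n)$. This
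expression equals $4\lambda>0$ at $n=4$ and is eventually positive. It therefore has an even
number of sign changes, hence at most two. Dropping its first term adds none. \hfill$\square$

\medskip
By (a), $w'$ changes sign once, from positive to negative, at a point $x_E$ between $4.4$ and
$4.5$. Its value is $x_E\approx4.491$. An Einstein solid of frequency $\omega$ thus has
$\vartheta=\omega/x_E\approx0.223\,\omega$ and $c(\vartheta)=E(x_E)\approx0.231$, in agreement
with Ref.~\cite{Zhou}.

\subsection{Existence and uniqueness}

We call a spectrum \emph{single-peaked} if
\[
d\mu=g(\omega)\,d\omega+\alpha\,\delta(\omega-m)\,d\omega,\qquad \alpha\ge0,
\]
with $g$ nondecreasing on $(0,m)$ and nonincreasing on $(m,\infty)$. Jumps and integrable van
Hove singularities at $m$ are allowed. We call the spectrum \emph{falling} if $\alpha=0$ and $g$
is nonincreasing on the whole half-line. In that case we take $m=0$; otherwise $m>0$.

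For $s>0$ the set $\{g>s\}$ is, up to finitely many points, an interval $(a_s,b_s)$ with
$a_s\le m\le b_s$. We put $a_s=b_s=m$ if it is empty. For any $f$ with a bounded continuous
derivative, Fubini's theorem gives
\begin{equation}
\int f'\,d\mu=\int_0^\infty\left[f(b_s)-f(a_s)\right]ds+\alpha f'(m). \label{layer}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\mu$ be single-peaked. If it is falling, then
$c''<0$ everywhere and there is no FFT. Otherwise there is exactly one FFT, with $c''>0$ below it
and $c''<0$ above it.}

\medskip\noindent\emph{Proof.} The mechanism is the preservation of unimodality by log-concave
kernels, due to Ibragimov \cite{Ibragimov}; part (a) of the Lemma says that $w$ is log-concave in
$\ln x$. We argue directly, since we need strict inequalities. By (\ref{der}) and (\ref{layer}),
\begin{equation}
Tc''(T)=\int_0^\infty\left[w(a_s/T)-w(b_s/T)\right]ds-\frac{\alpha}{T}\,w'(m/T). \label{cpp}
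\end{equation}
For a falling spectrum $a_s=0$ and $\alpha=0$, so the right side is negative.

Otherwise set
\[
J(T)=\frac{Tc''(T)}{w(m/T)}=\int_0^\infty j_s(T)\,ds-\frac\alpha m\,q(m/T),\qquad
j_s(T)=\frac{w(a_s/T)-w(b_s/T)}{w(m/T)} .
\]
For $y>0$,
\[
T\frac{d}{dT}\ln\frac{w(y/T)}{w(m/T)}=q(m/T)-q(y/T).
\]
Hence the ratio $w(y/T)/w(m/T)$ is strictly decreasing in $T$ if $0<y<m$, and strictly increasing
if $y>m$. As $T\to0$ it tends to $\infty$ in the first case and to $0$ in the second. In
particular every $j_s$ is nonincreasing. Moreover, $-q(m/T)$ is strictly decreasing and tends to
$+\infty$ as $T\to0$. There are two cases.

If $\alpha>0$, or if $g$ is not constant on $(0,m)$, then $J$ is strictly decreasing and
$J(0^+)=+\infty$ by monotone convergence. Here we use that a nonconstant $g$ has $0<a_s<m$ for a
whole interval of $s$.

If $\alpha=0$ and $g=g_0$ on $(0,m)$, then $g(m^+)>g_0$, because the spectrum is not falling. For
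$s<g_0$ we have $a_s=0$ and $b_s>m$, so $j_s(0^+)=0$. For $g_0<s<g(m^+)$ we have $a_s=m<b_s$, so
$j_s$ is strictly decreasing with $j_s(0^+)=1$. For larger $s$, $j_s=0$. Again $J$ is strictly
decreasing and $J(0^+)>0$.

Finally, $J$ cannot stay positive, since $c$ would then be increasing, convex and bounded. So $J$
has exactly one zero, where $c''$ passes from positive to negative. \hfill$\square$

\medskip
We add two comments.

1. The Debye model in dimension $d>0$ has $g\propto\omega^{d-1}$ below a cutoff. It has a unique
FFT for $d>1$ and none for $d\le1$. The nearest-neighbor chain, whose density
$g\propto(\omega_m^2-\omega^2)^{-1/2}$ rises up to the band edge $\omega_m$, has a unique FFT.

2. The Einstein and Debye temperatures found in Ref.~\cite{Zhou} are extremal. For any spectrum
in $(0,\omega_m]$, Eq.~(\ref{der}) gives $c''<0$ for $T>\omega_m/x_E$. Hence
$\vartheta\le\omega_m/x_E$, with equality only for the Einstein solid.

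Now suppose that $\mu$ has a density on $(0,\omega_m)$ with $r=g/\omega^2$ nondecreasing. Let
$\vartheta_D$ be the FFT of the three-dimensional Debye model with the same cutoff, and put
$\omega_0=x_E\vartheta_D<\omega_m$. Since $\int_0^{\omega_m}\omega^2w'(\omega/\vartheta_D)\,d\omega=0$,
\[
\vartheta_D^2\,c''(\vartheta_D)=-\int_0^{\omega_m}\left[r(\omega)-r(\omega_0)\right]
\omega^2\,w'(\omega/\vartheta_D)\,d\omega\ge0 .
\]
Theorem 1 gives $\vartheta\ge\vartheta_D$. For all these solids, $\vartheta/\omega_m$ therefore
lies between the Debye value $0.164$ and the Einstein value $0.223$.

\subsection{The optimal bound on the unfrozen fraction}

For $x>x_E$, let $\mu_x$ consist of an Einstein mode of frequency $x$ and weight $1/(1-q(x))$,
with the remaining weight spread uniformly over $(0,x)$. The mean of $w'$ over $(0,x)$ is $h(x)$,
while $w'(x)=q(x)h(x)$. Hence $\int w'\,d\mu_x=0$. By Theorem 1 this spectrum has $\vartheta=1$,
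and its specific heat there is
\begin{equation}
G(x)=\frac{E(x)-q(x)\bar E(x)}{1-q(x)}. \label{G}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{The function $G$ has exactly one stationary point
$x_*\approx6.04$ on $(x_E,\infty)$, which is its maximum. Every single-peaked spectrum that has
an FFT satisfies}
\begin{equation}
c(\vartheta)\le\gamma_*\equiv G(x_*)\approx0.358 . \label{sharp}
\end{equation}
\emph{Equality holds only for $\mu_{x_*}$, up to the unit of frequency. Every value in
$(0,\gamma_*]$ occurs.}

\medskip\noindent\emph{Proof.} As is usual in extremal moment problems \cite{KS}, we construct an
auxiliary function whose signs certify the bound. For $0<\gamma<1$ and real $\lambda$ define
\[
R(x)=\frac{x\left[\bar E(x)-\gamma\right]}{w(x)},\qquad
\Lambda(x)=w\,(R-\lambda)=x\bar E-\gamma x-\lambda w .
\]
Then $\Lambda(0)=0$, and
\begin{equation}
\Lambda'=E-\gamma-\lambda w',\qquad wR'=E-\gamma-q(\bar E-\gamma). \label{Rp}
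\end{equation}
For $x\ge x_E$ the second identity reads $wR'=(1-q)(G-\gamma)$.

\emph{Step 1: the maximum of $G$.} On $(x_E,\infty)$ we have $E<G<\bar E$, so $0<G<1$ and
$G(\infty)=0$. Also $G(x_E)=E(x_E)<0.31$, whereas $G(6)>0.35$. Thus $G$ has an interior maximum,
and $\gamma_*>0.35$.

Let $x_0$ be any stationary point, and choose $\gamma=G(x_0)$ and $\lambda=R(x_0)$. Then
$R'(x_0)=R''(x_0)=0$. So $\Lambda$, $\Lambda'$ and $\Lambda''$ vanish at $x_0$, and
\[
\Lambda'''(x_0)=\left[1-q(x_0)\right]G''(x_0).
\]
By Rolle's theorem, $\Lambda'$ has a further zero in $(0,x_0)$. By part (b) of the Lemma, its
zero at $x_0$ is exactly double and there is none beyond $x_0$. Since
$\Lambda'(\infty)=-\gamma<0$, we get $\Lambda'''(x_0)<0$. Every stationary point is therefore a
strict local maximum, so there is only one. Table I places it between $5.9$ and $6.1$.

\emph{Step 2: for $\gamma=\gamma_*$ we have $R'<0$, except at $x_*$, where $R'=0$.} For
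$x\ge x_E$ this follows from Step 1. For $x<x_E$ we must show that
\begin{equation}
E-\gamma<q(\bar E-\gamma). \label{need}
\end{equation}
The functions $E$, $\bar E$ and $q$ are decreasing. The right side of (\ref{need}) is positive,
because $q>0$ and $\bar E(x)>\bar E(x_*)>\gamma$.
\begin{itemize}
\item For $x\le3$ we have $q>1$ and $\bar E>E$, which gives (\ref{need}).
\item For $3\le x\le4$ the left side is below $0.50-\gamma$, and the right side is above
$0.49\,(0.70-\gamma)$. The second number is the larger, because $\gamma>0.35$.
\item For $4\le x<x_E$ the left side is negative.
\end{itemize}

\emph{Step 3: the bound.} Rescale frequencies so that $\vartheta=1$. Take $\gamma=\gamma_*$ and
$\lambda=R(m)$. By Step 2, $\Lambda>0$ on $(0,m)$, $\Lambda<0$ on $(m,\infty)$, and
$\Lambda'(m)=w(m)R'(m)\le0$. The condition $c''(1)=0$ means $\int w'\,d\mu=0$. Thus (\ref{Rp})
and (\ref{layer}) give
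\[
c(1)-\gamma_*=\int\Lambda'\,d\mu
=\int_0^\infty\left[\Lambda(b_s)-\Lambda(a_s)\right]ds+\alpha\Lambda'(m)\le0 .
\]

Equality forces $a_s\in\{0,m\}$ and $b_s=m$ for almost every $s$. Then $g$ is constant on $(0,m)$
and vanishes beyond $m$. The spectrum is not falling, so $\alpha>0$. Equality then also requires
$R'(m)=0$, that is, $m=x_*$, and $c''(1)=0$ fixes the weights. Finally, the spectra $\mu_x$ with
$x\ge x_*$ realize every value in $(0,\gamma_*]$. \hfill$\square$

\section{Fastest frozen temperature: An existence theorem and its illustrations}

We now drop harmonicity and allow an arbitrary energy spectrum.

\subsection{The theorem}

A \emph{unit} is a system whose partition function
$Z(\beta)=\int_{[0,\infty)}e^{-\beta\epsilon}\,d\nu(\epsilon)$ is finite for all $\beta=1/T>0$.
The level density $\nu$ is any nonzero positive measure. A unit may be a molecule or a whole
finite interacting system. Its specific heat is $c_\nu=\beta^2(\ln Z)''$.

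We consider mixtures of independent units, $c=\int c_\nu\,dP(\nu)$, with a fixed probability
distribution $P$. We assume that
\begin{equation}
c_\nu(T)\le B\qquad\text{for all units and all }T. \label{B}
\end{equation}
For finitely many species this is automatic when each obeys the third law and equipartition.
Harmonic solids satisfy it with $B=1$.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (\ref{B}), let $c$ be not identically zero with
$c(0^+)=0$, and suppose that $\sigma=\lim_{T\to0}c(T)/T$ exists in $[0,\infty]$.}

\emph{(i) If $\sigma=0$, an FFT exists.}

\emph{(ii) If $\sigma=\infty$, no FFT exists.}

\emph{(iii) If $0<\sigma<\infty$, then $c'(0^+)=\sigma$, and an FFT exists if and only if
$c'(T)\ge\sigma$ for some $T>0$.}

\medskip\noindent\emph{Proof.} Limits of a function do not in general control its derivative. The
main step is to show that they do here, through the estimate
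\begin{equation}
T|c'(T)|+T^2|c''(T)|\le K\sup_{2T/3\le T'\le2T}c(T'), \label{harnack}
\end{equation}
where $K$ depends only on $B$.

Fix a unit and a temperature, and let $Y=\beta(\epsilon-\langle\epsilon\rangle)$, with brackets
denoting thermal averages. Differentiating $\ln Z$ gives the cumulant formulas (for the first,
see e.g.\ Ref.~\cite{CS})
\[
Tc_\nu'=\langle Y^3\rangle-2\langle Y^2\rangle,\qquad
T^2c_\nu''=\langle Y^4\rangle-3\langle Y^2\rangle^2-6\langle Y^3\rangle+6\langle Y^2\rangle .
\]
Since $\langle Y^2\rangle^2\le\langle Y^4\rangle$ and $2|Y|^3\le Y^2+Y^4$,
\begin{equation}
T|c_\nu'|+T^2|c_\nu''|\le12\,\langle Y^2+Y^4\rangle. \label{mom}
\end{equation}

For $t<1$ let $\psi(t)=\ln\langle e^{tY}\rangle\ge0$. Then $\psi(0)=\psi'(0)=0$ and
$\psi''(t)=(1-t)^{-2}c_\nu\big(T/(1-t)\big)$. Therefore
\begin{equation}
I_\nu\equiv\psi(\tfrac12)+\psi(-\tfrac12)
=\int_{-1/2}^{1/2}\frac{\frac12-|t|}{(1-t)^2}\;c_\nu\Big(\frac T{1-t}\Big)\,dt. \label{I}
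\end{equation}
The weight in this integral has total mass $\ln(4/3)<1$, so $I_\nu\le B$. Using
$e^\psi-1\le e^B\psi$ for $0\le\psi\le B$, we obtain
\[
\Big\langle\frac{Y^2}4+\frac{Y^4}{192}\Big\rangle\le2\Big\langle\cosh\frac Y2-1\Big\rangle
=e^{\psi(1/2)}+e^{\psi(-1/2)}-2\le e^BI_\nu .
\]
Thus the left side of (\ref{mom}) is at most $KI_\nu$, with $K=12\cdot192\,e^B$. This bound is
uniform over the units, which justifies differentiating under $\int dP$. It is also linear in
$c_\nu$ by (\ref{I}), so averaging over $P$ gives (\ref{harnack}).

By (\ref{harnack}), $|c'|\le KB/T$, and so $c'(\infty)=0$. If $\sigma<\infty$, the same estimate
gives $|c''(T)|\le K'/T$ for small $T$. For fixed $0<\eta<1$ and small $T$, Taylor's formula yields
\[
\left|c'(T)-\frac{c(T+\eta T)-c(T)}{\eta T}\right|\le\frac{K'\eta}{2}.
\]
The quotient tends to $\sigma$ as $T\to0$. Letting $\eta\to0$ afterwards shows that
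$c'(0^+)=\sigma$.

Hence $c'$ extends continuously to $[0,\infty]$, with end values $\sigma$ and $0$. Its maximum is
attained at an interior point exactly when $c'\ge\sigma$ at some interior point. This proves
(iii). It also proves (i), because $c'$ is positive somewhere. If $\sigma=\infty$, the mean value
theorem shows that $c'$ is unbounded above, which proves (ii). \hfill$\square$

\medskip
Three comments are in order.

1. Suppose that a unit has a ground level at zero energy, followed by a gap $\epsilon_1$. Then
$c_\nu\le\beta^2\langle\epsilon^2\rangle=O(\beta^2e^{-\beta\epsilon_1})$, so $\sigma=0$. Every
gapped system with a finite nonzero high-temperature specific heat therefore has an FFT, as does
every finite mixture of such systems. This proves the existence asserted in Ref.~\cite{Zhou} for
discrete levels, under the assumption of equipartition. It covers the gapped model, the oscillator,
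the rotor and the ortho--para mixture considered there.

2. For a harmonic solid, let $F(\omega)$ be the fraction of modes with frequency at most $\omega$.
Integration by parts gives $c(T)=-\int_0^\infty F(Tx)E'(x)\,dx$. If $F(\omega)=o(\omega)$ as
$\omega\to0$, dominated convergence gives $\sigma=0$. So an FFT exists whenever
$F(\omega)=O(\omega^d)$ with $d>1$, however many peaks the spectrum has.

3. Both outcomes of (iii) occur. By Theorem 1, the nearest-neighbor chain has an FFT and the
one-dimensional Debye model has none, although both have a linear specific heat. Case (ii) is
realized by the Debye model with $d<1$.

\subsection{Two illustrations}

\emph{Illustration 1: the two limiting laws do not imply an FFT.} Take a nondegenerate ground
state and a unit level density on $(0,\infty)$. This is the two-dimensional model of
Ref.~\cite{Zhou} with its gap closed. Then
\[
Z=1+T,\qquad c=1-\frac1{(1+T)^2},\qquad c'=\frac2{(1+T)^3}.
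\]
The entropy and the specific heat vanish at $T=0$, and $c$ tends to the equipartition value $1$.
Yet $c'$ is strictly decreasing, so it has not even a local maximum at a positive temperature.

\medskip
\emph{Illustration 2: an FFT need not signal freeze-out.} Take the levels $\epsilon_n=n$,
$n=0,1,2,\dots$, with a nondegenerate ground state. Give each excited level the degeneracy
$1+e^L$, where $e^L$ is a large integer. The gap defines $T_C=1$, as in Ref.~\cite{Zhou}. With
$x=1/T$,
\[
Z=\frac{1+e^{L-x}}{1-e^{-x}} .
\]
The numerator is the partition function of a degenerate two-level system, whose large specific
heat peak is known from Refs.~\cite{RW,Correa}. With $z=x-L$ and $\tau=\tanh(z/2)$,
\[
c=E(x)+\frac{x^2(1-\tau^2)}4,\qquad c'=w(x)+\frac{x^3(1-\tau^2)(x\tau-2)}4 .
\]
We have $c(\infty)=1$, and an FFT exists by Theorem 3.

For $z\le0$ the slope is at most $w(x_E)$. For $z\ge0$, the bound $1-\tau^2\le4e^{-z}$ shows that
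$L^{-4}c'\to\tau(1-\tau^2)/4$ uniformly as $L\to\infty$. This limit vanishes at $z=0$ and at
$z=\infty$, and has a single maximum at $\tau=1/\sqrt3$. At any FFT, therefore, $\tau\to1/\sqrt3$.
It follows that
\begin{equation}
c(\vartheta)\sim\frac{L^2}{6},\qquad\text{while}\qquad c(T_C)\to E(1)\approx0.92 .
\end{equation}
Ref.~\cite{Zhou} takes $c(\vartheta)/c(T_C)<1$ as the sign of freezing. Here this ratio, like
$c(\vartheta)/c(\infty)$, is as large as we please, although the levels are discrete and both
limiting laws hold.

\section{Fastest frozen temperature for a mixture of vibrational modes}

Real phonon spectra often have several peaks, and then uniqueness can fail. Put weight
$1-\kappa\eta$ at frequency $1$ and weight $\kappa\eta$ at frequency $\eta$, with
$\frac12\le\kappa\le2$. Then
\[
c'(T)=(1-\kappa\eta)\,w(1/T)+\kappa\,w(\eta/T).
\]
As $\eta\to0$, the maxima of $c'$ over $T\le\sqrt\eta$ and over $T\ge\sqrt\eta$ tend to
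$\kappa w(x_E)$ and $w(x_E)$ respectively, while $c'(\sqrt\eta)\to0$. These limits are uniform in
$\kappa$. For small $\eta$, continuity gives a value of $\kappa$ at which the two maxima are
equal, and this solid has two FFTs. The freeze-out bound nevertheless survives, with a somewhat
larger constant.

\medskip\noindent\textbf{Theorem 4.} \emph{For every phonon spectrum and each of its FFTs,}
\begin{equation}
c(\vartheta)\le\gamma_1\equiv\frac{h(x_E)}{1+h(x_E)-E(x_E)}\approx0.438 . \label{all}
\end{equation}

\medskip\noindent\emph{Proof.} Set
\[
b=\frac{1-E(x_E)}{h(x_E)},\qquad \lambda=-\frac{1+b}{x_E\,q'(x_E)},\qquad
\Phi=1-E-bh+\lambda w' .
\]
Part (a) of the Lemma gives $\lambda>0$. At $x_E$ we have $w'=0$, $E'=h'=-h/x_E$ and $w''=q'h$.
Hence $\Phi(x_E)=\Phi'(x_E)=0$. By part (c), this zero is exactly double and is the only one.
Since $\Phi(\infty)=1$, it follows that $\Phi\ge0$ on $(0,\infty)$.

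Integrating $\Phi(\omega/T)$ over the spectrum and using (\ref{der}), we find that at every
temperature
\begin{equation}
c+b\,Tc'+\lambda T^2c''\le1 . \label{diff}
\end{equation}
At an FFT, $c''(\vartheta)=0$. Moreover, (\ref{FFT}) gives
$c(\vartheta)=\int_0^\vartheta c'\,dT\le\vartheta c'(\vartheta)$. Thus (\ref{diff}) yields
$(1+b)\,c(\vartheta)\le1$, which is (\ref{all}). \hfill$\square$

\medskip
Theorem 4 makes precise the complementarity of $\vartheta$ and $T_C$ proposed in
Ref.~\cite{Zhou}. For a spectrum with finite second moment, take
$T_C=(\int\omega^2\,d\mu)^{1/2}$. The product formula
$E(x)=\prod_{k\ge1}\left(1+x^2/4\pi^2k^2\right)^{-2}$ shows that $E$ is log-convex, hence convex,
as a function of $x^2$. Jensen's inequality then gives $c(T)\ge E(T_C/T)$.

Both $E$ and $h$ decrease for $x\ge4.4$, so Table I gives $b>0.75/0.62$ and
$\gamma_1<0.46<E(3)$. Consequently $E(T_C/\vartheta)<E(3)$, and every such solid obeys
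\begin{equation}
\vartheta<\frac{T_C}{3},\qquad c(\vartheta)<\frac12,\qquad c(T_C)\ge E(1)\approx0.92 .
\end{equation}

\section{Conclusions and discussions}

The two proposals of Ref.~\cite{Zhou} have different ranges of validity. Existence of the FFT
needs more than the third law. Given a bounded specific heat, it is guaranteed when $c$ vanishes
faster than $T$ and excluded when $c$ vanishes more slowly, and the linear case can go either way.

The interpretation as a freezing temperature fails for general level schemes, but holds for all
harmonic solids. More than $56\%$ of the Dulong--Petit value is lost by the time such a solid is
cooled to $\vartheta$. For a single-peaked spectrum the FFT is unique and the loss exceeds $64\%$,
the extreme case being a flat band with an Einstein mode at its edge. The bounds contain no
material parameters, so they can serve as a test that needs no inversion of the phonon spectrum.
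A curve with $c(\vartheta)/c(\infty)>\gamma_1$ cannot be harmonic, and a harmonic curve with
$c(\vartheta)/c(\infty)>\gamma_*$ must come from a spectrum with more than one peak.

Two questions are left open. The optimal constant for unrestricted phonon spectra lies between
$\gamma_*$ and $\gamma_1$, and we have not determined it. Macroscopic interacting systems, whose
specific heat can be singular at a phase transition, are not covered by Theorem 3.

\end{document}
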